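\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{mt}{Main Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title{A Short Proof of the Transition Formula for Shifted Convolution Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrow proved an asymptotic formula for the shifted convolution sums of a holomorphic Hecke eigenform $f$, averaged over the shifts. It has a transition when the number of shifts is near the square root of the length of the sums. We give a simpler proof with the same error term. The transition function appears directly, as a sine transform of the constant term of $y^k|f|^2$. No hypergeometric functions, Rankin--Selberg functional equation or triple product formula are needed.
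\end{abstract}

\maketitle

Fix a normalized cuspidal Hecke eigenform
\[f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad e(z):=e^{2\pi iz},\]
of weight $k$ for $SL_2(\Z)$. Petrow \cite{Petrow} discovered that the sum of $\lambda_f(n)\lambda_f(n+h)$ over $h\le Y$ and $n$ of size $X$ changes its behavior when $Y^2$ passes $X$. Conrey, Farmer and Soundararajan \cite{CFS} had found a transition of this kind for the Jacobi symbol. To state the result, put
\[c_f(\alpha):=\frac{\pi^{\frac32}}{2}\alpha\sum_{n\ge1}\lambda_f(n)^2W_k(\pi^2n\alpha),\qquad
W_k(x):=\frac1{2\pi i}\int_{(\sigma)}\frac{\Gamma(s+k-1)\Gamma(s-\frac12)}{\Gamma(2-s)}x^{-s}\,ds,\]
where $\sigma>1$ is arbitrary, and
\[C_f:=\frac{\Gamma(k)L(1,\sym^2f)}{2\zeta(2)},\qquad \kappa:=\frac{1+\theta}{3}.\]
Here $\theta=\frac7{64}$, or $\theta=0$ if the Ramanujan conjecture is assumed for Maass forms on $SL_2(\Z)$. Petrow's Main Theorem, which we state and prove in section 4, involves a general cut-off in $n$. For the exponential cut-off it reads as follows.

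\begin{cor}
For all $X,Y>0$,
\[\sum_{h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\left(\frac{n(n+h)}{X^2}\right)^{\frac{k-1}2}e^{-\frac{n+h}X}
=\left(c_f\Big(\frac{Y^2}X\Big)-C_f\right)X+O_k\big(X^{\frac12}Y^\kappa\big).\]
\end{cor}

The only earlier proof we know is that of \cite{Petrow}. It expands a Poincar\'e series spectrally and evaluates each inner product. The continuous spectrum leads to a contour integral of $L(s,f\times f)$ against confluent hypergeometric functions. The function $c_f$ is extracted from it by contour shifts, the functional equation, and a division into cases. The discrete spectrum is controlled by Watson's triple product formula and a convexity bound.

We keep two ingredients of that proof: the spectral theorem, and the classical estimates for partial sums of Hecke eigenvalues (Lemma 2 below). The change is that we write down the main term \emph{before} making a spectral expansion, as a linear functional of $y^k|f|^2$. The spectrum then serves only to bound an error, so the spectral coefficients need not be evaluated. Their decay, which comes from smoothness, is enough. This argument occupies sections 3.1 and 3.2. The estimates of Lemma 2 are quoted without proof in \cite{Petrow}. We prove them in sections 3.3 and 3.4, since they are needed uniformly in the spectral parameter and with no $\varepsilon$ in the exponent.

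Several of the ideas are borrowed. Taking a main term from the neighborhood of a cusp is the principle of the Hardy--Ramanujan circle method. Blomer and Harcos \cite{BH} used smoothness in place of triple product estimates for shifted convolution sums. Section 3.4 follows the plan of Hafner and Ivi\'c \cite{HI} for holomorphic forms, which combines Voronoi summation with a sieve bound in short intervals.

We write $z=x+iy$, and $\int_{(\sigma)}$ for an integral up the line $\real s=\sigma$. Sums run over positive integers. The letter $A$ stands for an absolute constant which may change from line to line. Implied constants may depend on $k$. As there are finitely many $f$ of each weight, this allows dependence on $f$.

\section{The Connection with the Cusp at Zero}

Let $y,Y>0$. For a function $u$ of period one on the upper half plane, let $u_0(y):=\int_0^1u(z)\,dx$ be its constant term, and define
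\[\cS(u):=\int_0^1u(z)\sum_{h\le Y}e(hz)\,dx,\qquad
\cI(u):=\int_{-\infty}^\infty u_0\Big(\frac{y}{|z|^2}\Big)\int_0^Ye(vz)\,dv\,dx.\]
The integral over $\R$ means $\lim_{R\to\infty}\int_{-R}^R$. Note that
\begin{equation}\label{kernel}
\int_0^Ye(vz)\,dv=\frac{e(Yz)-1}{2\pi iz}\ll\frac1{|z|}\qquad(\imag z\ge0).
\end{equation}
From now on $\phi(z):=y^k|f(z)|^2$. Multiplying out the Fourier series gives the sum we wish to study:
\begin{equation}\label{Sphi}
\cS(\phi)=y^k\sum_{h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)(n(n+h))^{\frac{k-1}2}e^{-4\pi(n+h)y}.
\end{equation}

We will show that $\cS(\phi)$ is close to $\cI(\phi)$, apart from a constant. The motivation is as follows. The sum $\sum_{h\le Y}e(hz)$ peaks at $x=0$, where it resembles \eqref{kernel}. There we use $\phi(z)=\phi(-1/z)$. The point $-1/z$ has height $y/|z|^2$ and moves quickly in the horizontal direction, so one expects to see only the constant term of $\phi$. The kernel varies on the scale $|x|\asymp1/Y$, and the height passes through $1$ at $|x|\asymp\sqrt y$. The transition takes place when these two scales agree.

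\section{Preliminaries}

Let $u$ run over an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\Z)$ and over the Eisenstein series $E(z,\frac12+it)$ with $t\ne0$. Let $du$ be counting measure on the former and $dt/4\pi$ on the latter. In both cases $\Delta u=(\frac14+t^2)u$ with $t$ real, and $|t|>1$ for cusp forms. We put $T:=2+|t|$.

The function $\phi$ is $SL_2(\Z)$-invariant, and it decays exponentially as $y\to\infty$, together with all its derivatives. By the spectral theorem \cite[Theorems 4.7 and 7.3]{Iw},
\begin{equation}\label{spec}
\phi(z)=\mu+\int\langle\phi,u\rangle u(z)\,du,
\end{equation}
absolutely and uniformly on compact sets. Here $\mu$ is the mean value of $\phi$, and Rankin's formula for the Petersson norm \cite[chapter 13]{Topics} says that $\mu=2(4\pi)^{-k}C_f$. For each $j\ge0$, the function $(\frac14+t^2)^j\langle\phi,u\rangle=\langle\Delta^j\phi,u\rangle$ is square integrable in $u$. Also $\int T^{-3}\,du<\infty$ by Weyl's law. Cauchy's inequality therefore gives
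\begin{equation}\label{decay}
\int T^A|\langle\phi,u\rangle|\,du<\infty\qquad\text{for every }A.
\end{equation}

For $h\ge1$ we have $\int_0^1u(z)e(hx)\,dx=\rho_u\lambda_u(h)y^{\frac12}K_{it}(2\pi hy)$, where $\lambda_u(h)$ is the Hecke eigenvalue and $\rho_u$ is a constant. Hence
\begin{equation}\label{Su}
\cS(u)=y^{\frac12}\sum_{h\le Y}\lambda_u(h)V_u(2\pi hy),\qquad V_u(r):=\rho_uK_{it}(r)e^{-r}.
\end{equation}
The function $\lambda_u$ is multiplicative, and $|\lambda_u(n)|\le d(n)n^\theta$ by \cite{KS}. For cusp forms, \cite[Theorems 3.2 and 8.3]{Iw} give
\begin{equation}\label{cusp}
|\rho_u|^2\ll Te^{\pi|t|},\qquad\sum_{n\le x}|\lambda_u(n)|\ll Tx.
\end{equation}
For Eisenstein series, with $\xi(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, we have
\begin{equation}\label{eis}
\rho_u=\frac2{\xi(1+2it)},\qquad\lambda_u(h)=\sum_{ab=h}\Big(\frac ba\Big)^{it},\qquad
u_0(y)=\frac{\rho_u}2\sum_{s=\frac12\pm it}\xi(2s)y^s.
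\end{equation}

\begin{lemma}
For all $u$ and all $r>0$ we have $|V_u(r)|+r|V_u'(r)|\ll T^A$.
\end{lemma}

\begin{proof}
First, $\rho_u\Gamma(it)\ll T$. This follows from Stirling's formula together with \eqref{cusp} for cusp forms, and with $1/\zeta(1+2it)\ll|t|$ (see \cite[section 3.6]{Ti}) for Eisenstein series. Next, by \cite[10.43.19]{NIST},
\[K_{it}(r)=\frac1{8\pi i}\int_{(\sigma)}\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{s-it}2\Big)\Big(\frac r2\Big)^{-s}ds\qquad(\sigma>0).\]
On the lines $\sigma=\pm\frac12$ the product of gamma functions is $\ll\exp(-\frac\pi2\max(|t|,|\imag s|))$. Taking $\sigma=\frac12$ gives
\begin{equation}\label{K}
|K_{it}(r)|+r|K_{it}'(r)|\ll T^2e^{-\frac\pi2|t|}r^{-\frac12}\qquad(r>0).
\end{equation}
For $r\le1$ we use $\sigma=-\frac12$ instead, adding the residues $\frac12\Gamma(\pm it)(r/2)^{\mp it}$. Since $e^{-\frac\pi2|t|}\ll T|\Gamma(it)|$, the left side of \eqref{K} is $\ll T^3|\Gamma(it)|$ for all $r$. The lemma follows.
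\end{proof}

Define the mean density of $\lambda_u$ by
\[m_u(v):=\begin{cases}\zeta(1+2it)v^{it}+\zeta(1-2it)v^{-it}&\text{if $u$ is an Eisenstein series,}\\0&\text{if $u$ is a cusp form.}\end{cases}\]

\begin{lemma}
For all $u$ and all $x>0$,
\[D_u(x):=\sum_{h\le x}\lambda_u(h)-\int_0^xm_u(v)\,dv\ll T^Ax^\kappa.\]
\end{lemma}

This statement does not involve $f$. Its proof is in sections 3.3 and 3.4.

\section{Proof of the Theorem}

\subsection{From the Sum to the Integral}

The key observation is that passing from $\cS$ to $\cI$ replaces the eigenvalues in \eqref{Su} by their mean density, with no error.

\begin{lemma}
For all $u$ we have $\displaystyle\cI(u)=y^{\frac12}\int_0^Ym_u(v)V_u(2\pi vy)\,dv$.
\end{lemma}

\begin{proof}
Both sides vanish for a cusp form. For $\real s>\frac12$, Fubini's theorem and Basset's integral for the $K$-Bessel function \cite[10.32.11]{NIST} give
\[\int_{-\infty}^\infty\Big(\frac y{|z|^2}\Big)^s\int_0^Ye(vz)\,dv\,dx
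=\frac{2\pi^s}{\Gamma(s)}y^{\frac12}\int_0^Yv^{s-\frac12}K_{s-\frac12}(2\pi vy)e^{-2\pi vy}\,dv.\]
Both sides are holomorphic for $\real s>0$, the left by \eqref{kernel} and the right because $K_\nu(r)\ll r^{-|\real\nu|-\varepsilon}$, locally uniformly in $\nu$. So the identity holds at $s=\frac12\pm it$. Now use the formula for $u_0$ in \eqref{eis}, and $\xi(2s)\pi^s/\Gamma(s)=\zeta(2s)$.
\end{proof}

By \eqref{Su}, the three lemmas and partial summation,
\begin{equation}\label{each}
\cS(u)-\cI(u)=y^{\frac12}\int_0^YV_u(2\pi vy)\,dD_u(v)
\ll T^Ay^{\frac12}\Big(Y^\kappa+\int_0^Yv^\kappa\,\frac{dv}v\Big)\ll T^Ay^{\frac12}Y^\kappa.
\end{equation}
For the constant function we have $\cS(1)=0$. The kernel \eqref{kernel} is entire, so we may compute $\cI(1)$ on the real axis:
\[\cI(1)=\int_{-\infty}^\infty\frac{\sin2\pi Yx}{2\pi x}\,dx=\frac12.\]
Both $\cS$ and $\cI$ may be applied to \eqref{spec} term by term. For $\cS$ this follows from uniform convergence. For $\cI$, take constant terms in \eqref{spec} and note that $|u_0(v)|\le2v^{\frac12}$. By \eqref{kernel}, the resulting integrand is $\ll|\langle\phi,u\rangle|y^{\frac12}|z|^{-2}$, which is integrable in $(u,x)$. Integrating \eqref{each} with the help of \eqref{decay}, we arrive at the following.

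\begin{prop}
For all $y,Y>0$ we have $\cS(\phi)=\cI(\phi)-\frac12\mu+O_k(y^{\frac12}Y^\kappa)$.
\end{prop}

\subsection{The Transition Function}

We first identify $c_f$ as a sine transform.

\begin{lemma}
For $B>0$ we have $\displaystyle\frac1\pi\int_0^\infty\phi_0(r^{-2})\sin(2\pi Br)\,\frac{dr}r=\frac{c_f(4\pi B^2)}{(4\pi)^k}$.
\end{lemma}

\begin{proof}
Since $\phi_0(v)=v^k\sum_n\lambda_f(n)^2n^{k-1}e^{-4\pi nv}$, Mellin inversion for the exponential gives
\[\phi_0(r^{-2})=\frac{(4\pi)^{-k}}{2\pi i}\int_{(\frac54)}\Gamma(s+k-1)\sum_{n\ge1}\frac{\lambda_f(n)^2}{n^s}\Big(\frac{r^2}{4\pi}\Big)^{s-1}ds.\]
On this line the Mellin transform of the sine is
\[\frac1\pi\int_0^\infty\Big(\frac{r^2}{4\pi}\Big)^{s-1}\sin(2\pi Br)\,\frac{dr}r
=\frac{\Gamma(s-\frac12)}{2\sqrt\pi\,\Gamma(2-s)}(\pi^2\alpha)^{1-s},\qquad\alpha=4\pi B^2.\]
One integration by parts shows that the truncations $\int_0^R$ of this integral are $O_B(|s|)$, uniformly in $R$. By dominated convergence we may thus integrate over $r$ first, and the result is the definition of $c_f(\alpha)$.
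\end{proof}

Now put $\delta=\sqrt y$, $B=Y\sqrt y$, and $G(w)=\phi_0(|w|^{-2})/w$ for complex $w\neq0$. The substitution $x=\delta r$ gives
\begin{equation}\label{scaled}
\cI(\phi)=\frac1{2\pi i}\int_{-\infty}^\infty G(r+i\delta)\big(e^{-2\pi B\delta}e(Br)-1\big)\,dr.
\end{equation}
The functions $\phi$ and $y|\nabla\phi|$ are $SL_2(\Z)$-invariant and decay exponentially in the cusp. Hence $|\phi_0(v)|+v|\phi_0'(v)|\ll(1+v)^{-1}$ for all $v>0$, and so $|\nabla G(w)|\ll(1+|w|^2)^{-1}$. Replacing $G(r+i\delta)$ by $G(r)$ in \eqref{scaled} therefore costs $O(\delta)$. As $G$ is odd, Lemma 4 yields
\[\cI(\phi)=e^{-2\pi B\delta}(4\pi)^{-k}c_f(4\pi B^2)+O(\delta).\]
Taking $\sigma=\frac32$ in the definition of $W_k$ shows that $c_f(4\pi B^2)\ll B^{-1}$. So the factor $e^{-2\pi B\delta}=1+O(B\delta)$ can be removed at a further cost of $O(\delta)$. This proves the following.

\begin{prop}
For all $y,Y>0$ we have $\cI(\phi)=(4\pi)^{-k}c_f(4\pi yY^2)+O_k(y^{\frac12})$.
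\end{prop}

It remains to supply the two cases of Lemma 2.

\subsection{Eisenstein Series}

Since $\zeta(1+2it)=\frac1{2it}+O(T)$, we have $m_u(v)\ll T+|\log v|$. This settles the range $x\le2$. For $x>2$ we use Dirichlet's hyperbola method. Let $R=\sqrt x$ and $\beta(v)=v-\lfloor v\rfloor-\frac12$. Then
\[\sum_{h\le x}\lambda_u(h)=2\real\sum_{a\le R}\ \sideset{}{'}\sum_{a\le b\le x/a}\Big(\frac ba\Big)^{it},\]
where the prime means that the term $b=a$ is halved. Euler--Maclaurin summation gives
\begin{align*}
\sideset{}{'}\sum_{a\le b\le x/a}\Big(\frac ba\Big)^{it}&=\frac{x^{1+it}a^{-1-2it}-a}{1+it}-\Big(\frac x{a^2}\Big)^{it}\beta\Big(\frac xa\Big)+O\Big(\frac{T^2}a\Big),\\
\sum_{a\le R}x^{1+it}a^{-1-2it}&=\zeta(1+2it)x^{1+it}-\frac x{2it}-R\beta(R)+O(T^2),\\
\sum_{a\le R}a&=\frac x2-R\beta(R)+O(1).
\end{align*}
The terms $R\beta(R)$ cancel, and $(\frac x{2it}+\frac x2)/(1+it)=\frac x{2it}$ has real part zero. Therefore
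\[D_u(x)=-2\real\sum_{a\le R}\Big(\frac x{a^2}\Big)^{it}\beta\Big(\frac xa\Big)+O(T^2\log x).\]
Van der Corput's estimate states that $\sum_{a\in I}\beta(x/a)\ll x^{\frac{27}{82}}$ for every interval $I\subset(N,2N]$ with $N\le\sqrt x$; see \cite[Lemma 4.3]{GK}, with the exponent pair $(\frac{11}{30},\frac{16}{30})$. Partial summation on dyadic intervals now gives $D_u(x)\ll T^2x^{\frac{27}{82}}\log x\ll T^2x^{\frac13}$. \qed

\subsection{Maass Forms}

We begin with smooth sums. Let $0<L\le x$, and let $w$ be smooth and supported on a subinterval of $[x/2,2x]$ of length at most $2L$, with $w^{(j)}\ll L^{-j}$ for $j=0,1,2$. We claim that
\begin{equation}\label{bump}
\sum_n\lambda_u(n)w(n)\ll T^A(x/L)^{\frac12}.
\end{equation}
The Voronoi formula \cite[Theorem A.4]{KMV} states that
\[\sum_n\lambda_u(n)w(n)=\sum_n\lambda_u(n)\int_0^\infty w(v)\big(\cJ_+(nv)+\epsilon_u\cJ_-(nv)\big)\,dv,\]
where $\epsilon_u=\pm1$ is the parity of $u$ and
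\[\cJ_+(v)=\frac{\pi i}{\sinh\pi t}(J_{2it}-J_{-2it})(4\pi\sqrt v),\qquad\cJ_-(v)=4\cosh(\pi t)K_{2it}(4\pi\sqrt v).\]
Both kernels are $\ll T^2v^{-\frac14}$. For $\cJ_-$ this follows from \eqref{K}. For $\cJ_+$, apply the second derivative test \cite[Lemma 4.4]{Ti} to the phases $4\pi\sqrt v\cosh r\pm2tr$ in the formula \cite[10.9.8]{NIST}
\[\cJ_+(v)=4\int_0^\infty\cos(4\pi\sqrt v\cosh r)\cos(2tr)\,dr.\]
With $P=(v\frac d{dv})^2+t^2$, Bessel's equation reads $P\cJ_\pm=\mp4\pi^2v\cJ_\pm$. Integrating by parts,
\[\int_0^\infty w(v)\cJ_\pm(nv)\,dv=\mp\frac1{4\pi^2n}\int_0^\infty(Pw)(v)\cJ_\pm(nv)\,\frac{dv}v.\]
We have $Pw\ll T^2(x/L)^2$. Estimating each side trivially, we find that the common value is
\[\ll T^AL(nx)^{-\frac14}\min(1,N/n),\qquad N:=x/L^2.\]
By \eqref{cusp}, the sum over $n$ is $\ll T^ALx^{-\frac14}N^{\frac34}$, which is \eqref{bump}.

In Lemma 2 we may assume that $x$ is large, by \eqref{cusp}. Fix a smooth $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set $U(x,L)=\sum_n\lambda_u(n)\eta(\frac{n-x}L)$. For any $0<L\le x$, \eqref{bump} gives
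\[U(x,x)-U(x/2,x/2)\ll T^A,\qquad U(x,L)-U(x,L/2)\ll T^A(x/L)^{\frac12}.\]
Also $U(v,v)=0$ for $v\le\frac12$. Choose $H=2^{-j}x$ with $H\asymp x^{\frac{1-2\theta}3}$. Telescoping the two estimates, we get
\[U(x,H)\ll T^A\big(\log x+(x/H)^{\frac12}\big)\ll T^Ax^\kappa.\]
To remove the smoothing we use Shiu's bound \cite{Shiu}, in the form given by Nair and Tenenbaum \cite[Theorem 1]{NT}: if $g$ is multiplicative and $0\le g(n)\le d(n)$, then for large $x$ and $x^{\frac14}\le H\le x$,
\[\sum_{x<n\le x+H}g(n)\ll\frac H{\log x}\sum_{n\le x}\frac{g(n)}n,\]
uniformly in $g$. Taking $g(n)=|\lambda_u(n)|n^{-\theta}$ and using \eqref{cusp}, we obtain
\[|D_u(x)-U(x,H)|\le\sum_{x<n\le x+H}|\lambda_u(n)|\ll Tx^\theta H\ll Tx^\kappa.\]
This completes the proof of Lemma 2. \qed

\section{The Main Theorem and its Corollary}

\begin{mt}[Petrow]
Let $Y>0$, and let $\psi$ be any measurable function on $\R_{>0}$ for which
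\[S_f(\psi,Y):=\sum_{h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)(n(n+h))^{\frac{k-1}2}\int_0^\infty\psi(y)e^{-4\pi(n+h)y}y^{k-2}\,dy\]
is defined and the error term below is finite. Then
\[S_f(\psi,Y)=\frac1{(4\pi)^k}\int_0^\infty\left(c_f(4\pi yY^2)-\frac{\Gamma(k)L(1,\sym^2f)}{2\zeta(2)}\right)\frac{\psi(y)}{y^2}\,dy
+O_k\left(Y^{\frac13(1+\theta)}\int_0^\infty\frac{|\psi(y)|}{y^{\frac32}}\,dy\right).\]
\end{mt}

In \cite{Petrow} the Poincar\'e series attached to $\psi$ are assumed to be smooth and bounded. We do not need this assumption.

\begin{proof}
Propositions 1 and 2, with $\mu=2(4\pi)^{-k}C_f$, give
\begin{equation}\label{point}
\cS(\phi)=(4\pi)^{-k}\big(c_f(4\pi yY^2)-C_f\big)+O_k(y^{\frac12}Y^\kappa)\qquad(y,Y>0).
\end{equation}
We integrate this against $\psi(y)y^{-2}\,dy$. By \eqref{Sphi}, the left side becomes $S_f(\psi,Y)$ once the integral is exchanged with the sum over $n$.

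To justify the exchange, write $\cS(\phi)=y^kF(y)$. By \eqref{spec}, \eqref{decay}, \eqref{Su} and Lemma 1, we have $F(y)\ll_Yy^{\frac12-k}$. Insert the factor $e^{-4\pi(n+h)\varepsilon}$ into the terms of $S_f(\psi,Y)$. Everything then converges absolutely, and the sum equals $\int_0^\infty\psi(y)y^{k-2}F(y+\varepsilon)\,dy$. Let $\varepsilon\to0^+$. The sum tends to $S_f(\psi,Y)$ by Abel's theorem. The integral tends to $\int_0^\infty\psi(y)y^{k-2}F(y)\,dy$, since its integrand is $\ll_Y|\psi(y)|y^{-\frac32}$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Take $y=1/(4\pi X)$ in \eqref{Sphi} and \eqref{point}, and multiply by $(4\pi)^kX$.
\end{proof}

Finally, we recall how the shape of $c_f$ is read off in \cite{Petrow}; this was not used above. By definition,
\[c_f(\alpha)=\frac1{2\sqrt\pi}\cdot\frac1{2\pi i}\int_{(\sigma)}\frac{\zeta(s)L(s,\sym^2f)}{\zeta(2s)}\frac{\Gamma(s+k-1)\Gamma(s-\frac12)}{\Gamma(2-s)}(\pi^2\alpha)^{1-s}\,ds\qquad(\sigma>1).\]
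The integrand decays exponentially, so $c_f$ is smooth, and large values of $\sigma$ show that it decays faster than any power as $\alpha\to\infty$. The pole at $s=1$ contributes $C_f$, and at $s=\frac12$ the zero of $1/\zeta(2s)$ cancels the pole of $\Gamma(s-\frac12)$. Moving to $\sigma=\frac12$ and applying the Riemann--Lebesgue lemma gives $c_f(\alpha)=C_f+o(\alpha^{\frac12})$ as $\alpha\to0$. On the Riemann hypothesis one may move to $\sigma=\frac14+\varepsilon$, and the error becomes $O_{k,\varepsilon}(\alpha^{\frac34-\varepsilon})$.

\end{document}
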